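\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sc}{\mathfrak{S}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue displacement on compact manifolds]{Sharp bounds on the displacement of eigenvalues by complex potentials on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

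\begin{abstract}
Cuenin showed that the spectrum of $-\Delta_g+V$ on a closed manifold, with complex $V\in L^q$, lies in a union of disks around the Laplace eigenvalues, apart from a region near the origin. We prove that the $j$-th eigenvalue, ordered by real part, lies in the $j$-th disk. Moreover, the radius of a single disk bounds the $\ell^\beta$ norm of all displacements in a unit frequency window, with an exponent $\beta$ that is optimal on every manifold. We also find the optimal radii at strong coupling and treat large potentials in $L^{n/2}$. For $q=\infty$ the matching holds with a logarithmic loss, and we show that this loss does occur in every dimension $n\geq3$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Eigenvalue displacement}
Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\geq2$, and let $0=\lambda_0^2\leq\lambda_1^2\leq\dots$ be the eigenvalues of $-\Delta_g$. We call $q$ \emph{admissible} if $n/2\leq q<\infty$ and $q>1$. For such $q$ we put
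\[
(\sigma,\beta,\gamma):=\begin{cases}
\big(\frac n{2q}-\frac12,\ \frac{(n-1)q}{n-q},\ 1\big)&\text{if } q\leq\frac{n+1}2,\\[3pt]
\big(\frac{n-1}{4q},\ 2q,\ \frac{n+1}{2q}\big)&\text{if } q\geq\frac{n+1}2.
\end{cases}
\]
Then $0<2\sigma\leq1$, $1<\beta<\infty$, $2\sigma\beta=n-1$ and $2\sigma+\gamma=n/q$.

For complex-valued $V\in L^q(M)$, the form sum $-\Delta_g+V$ is $m$-sectorial and has compact resolvent. Cuenin \cite[Theorem 1.1]{Cu} proved that, for $q>n/2$,
\begin{equation}\label{cuenin}
\begin{split}
\spec(-\Delta_g+V)\subset{}&\bigcup_{j}D\big(\lambda_j^2,C\|V\|_q(1+\lambda_j)^{2\sigma}\big)\\
&\cup\big\{z:|z|^{\frac12}(1+|z|)^{-\sigma}\leq C\|V\|_q\big\}.
\end{split}
\end{equation}
He also showed that the disks alone suffice if $n\geq 3$, $q=n/2$ and $\|V\|_q$ is small.

This inclusion does not say which disk contains a given eigenvalue, or how many eigenvalues can move by an amount comparable to the radius. When the disks overlap, it gives almost no information on real parts. Our main result answers both questions. We list the eigenvalues of $-\Delta_g+V$, with algebraic multiplicity, as $z_0,z_1,\dots$, where
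\[
\re z_0\leq\re z_1\leq\dots
\]
and ties are broken arbitrarily. The proof will show that the list is infinite.

\begin{theorem}\label{main}
Let $q$ be admissible. There are $c,C>0$, depending only on $(M,g,q)$, such that the following holds for every $V\in L^q(M)$.

\noindent i) If $\lambda\geq1$ and $\|V\|_q\leq c\lambda^{1-2\sigma}$, then
\begin{equation}\label{unit}
\Big(\sum_{|\lambda_j-\lambda|\leq1}|z_j-\lambda_j^2|^{\beta}\Big)^{1/\beta}\leq C\|V\|_q\lambda^{2\sigma}.
\end{equation}

\noindent ii) More generally, if $1\leq\mu\leq\lambda$ and $\|V\|_q\leq c\lambda^{1-2\sigma}\mu^{1-\gamma}$, then
\begin{equation}\label{wide}
\Big(\sum_{|\lambda_j-\lambda|\leq\mu}|z_j-\lambda_j^2|^{\beta}\Big)^{1/\beta}\leq C\|V\|_q\lambda^{2\sigma}\mu^{\gamma}.
\end{equation}

\noindent iii) With no restriction on $\|V\|_q$, even when $q=n/2$, the bound \eqref{unit} holds for all $\lambda\geq\Lambda(V)$, and $z_j-\lambda_j^2=o(\lambda_j^{2\sigma})$ as $j\to\infty$.
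\end{theorem}

Since $2\sigma\beta=n-1$, we may write \eqref{unit} as
\[
\frac1{\lambda^{n-1}}\sum_{|\lambda_j-\lambda|\leq1}|z_j-\lambda_j^2|^\beta\lesssim\|V\|_q^\beta .
\]
In this averaged sense the displacement stays bounded at high frequency. Keeping one term of \eqref{wide} gives a bound for each eigenvalue, at any coupling strength.

\begin{corollary}\label{single}
Let $n/2<q<\infty$ and $V\in L^q(M)$. Put $\rho=\|V\|_q$, $\Lambda_0=(\rho/c)^{q/(2q-n)}$ and $\Lambda_1=(\rho/c)^{1/(1-2\sigma)}$. Then for every $j$, with $\ell=1+\lambda_j$,
\begin{equation}\label{radii}
|z_j-\lambda_j^2|\lesssim\begin{cases}
\rho\,\ell^{2\sigma}&\text{if }\ell\geq\Lambda_1,\\
(\rho^q/\ell)^{\frac2{2q-n-1}}&\text{if }\Lambda_0\leq\ell<\Lambda_1,\\
\rho^{\frac{2q}{2q-n}}&\text{if }\ell<\Lambda_0.
\end{cases}
\end{equation}
The middle range is empty unless $q>(n+1)/2$.
\end{corollary}

\begin{remark}
(i) These bounds contain \eqref{cuenin} for every finite $q$. The first line of \eqref{radii} puts $z_j$ in the $j$-th disk. In the other two cases $|z_j|\lesssim\Lambda_1^2$, so $z_j$ lies in the last set of \eqref{cuenin}. For $q>(n+1)/2$ and large $\rho$, we obtain a much smaller region than that set. The statement for small $V\in L^{n/2}$ follows from \eqref{unit}.

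(ii) The range of $q$ cannot be extended downwards. If $q<n/2$, or if $n=2$ and $q=1$, concentrating negative wells of fixed $L^q$ norm send $z_0$ to $-\infty$.
\end{remark}

Theorem \ref{main} also controls the counting function $\mathcal N_V(E):=\#\{j:\re z_j\leq E\}$.

\begin{corollary}\label{weyl}
Let $q$ be admissible and $V\in L^q(M)$. For all sufficiently large $\lambda$ and all $t>0$,
\[
\mathcal N_0(\lambda^2-t)-\mathcal E\leq\mathcal N_V(\lambda^2)\leq\mathcal N_0(\lambda^2+t)+\mathcal E,\qquad \mathcal E=C\lambda^{n-1}(\|V\|_q/t)^\beta.
\]
\end{corollary}

Take $t=\lambda^{1/(\beta+1)}$ and note that $\beta\geq n-1$. We see that the remainder estimates in Weyl's law for $-\Delta_g$ carry over to $-\Delta_g+V$, at the cost of an error $O(\lambda^{n-2+1/n})$. This applies to the universal remainder $O(\lambda^{n-1})$, and to the remainders $o(\lambda^{n-1})$ and $O(\lambda^{n-1}/\log\lambda)$ whenever they hold for $V=0$.

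\subsection{Comparison with earlier results}
The inclusion \eqref{cuenin} is the compact counterpart of Frank's Euclidean bound \cite{Fr1}, and the middle line of \eqref{radii} corresponds to his bound for $q>(n+1)/2$ in \cite{Fr3}. Stefanescu \cite{St} extended \eqref{cuenin} to pseudodifferential operators, and Cuenin, Merz and Stefanescu \cite{CMS} improved it for random potentials. These results are again inclusions. On the sphere, whose spectrum has growing gaps, Mityagin and Siegl \cite{MS} localized the eigenvalues and proved the Riesz property of the spectral projections. Our argument needs no gaps. For real potentials with negative part in the Kato class, Weyl laws of the above kind are due to Huang and Sogge \cite{HS}.

For Hermitian matrices, bounds on individual displacements and on their $\ell^s$ norms are the inequalities of Weyl and Lidskii. Kahan \cite{Ka} studied non-Hermitian perturbations of Hermitian matrices and found that Weyl's inequality then fails by a logarithm of the dimension. Schatten class perturbations of self-adjoint operators were treated by Hansmann \cite{Ha}, using the Schur form and a theorem of Macaev, and by Gil' (see \cite[Lemma 4.1]{CM}). A potential is not a Schatten class perturbation, so we need a version of these inequalities that is local in energy and preserves the index $j$.

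\subsection{Saturation on every manifold}
If $V$ is constant, then $z_j-\lambda_j^2=V$. By Weyl's law there are arbitrarily large $\lambda$ for which the sum in \eqref{unit} has $\gtrsim\lambda^{n-1}$ terms, and then the two sides of \eqref{unit} are comparable. Hence there is no manifold on which $\beta$ or the power of $\lambda$ in \eqref{unit} can be lowered.

The first radius in \eqref{radii} is optimal on Zoll manifolds by \cite[Section 1.3]{Cu}. The other two are optimal on all manifolds, by the next theorem. We write $R(z)=(-\Delta_g-z)^{-1}$ and $1/q=1/p-1/p'$, and we set
\[
\rho_q(z):=\inf\{\|V\|_q:z\in\spec(-\Delta_g+V)\}.
\]

\begin{theorem}\label{region}
Let $q$ be admissible. For every $z\notin\spec(-\Delta_g)$,
\begin{equation}\label{exact}
1\leq\rho_q(z)\,\|R(z)\|_{L^p\to L^{p'}}\leq2^{1/q}.
\end{equation}
If $|\im\sqrt z|\geq1$, then $\rho_q(z)\approx|z|^{\frac12-\sigma}|\im\sqrt z|^{1-\gamma}$.
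\end{theorem}

The second and third radii in \eqref{radii} come from the case of equality in the hypothesis of Theorem \ref{main} ii), where the right side of \eqref{wide} is $\approx\lambda\mu$. Theorem \ref{region} supplies a potential of comparable norm with an eigenvalue $z$ such that $|z|=\lambda^2$ and $|\im\sqrt z|=\mu$. This eigenvalue has distance at least $\lambda\mu$ from $[0,\infty)$.

\subsection{Bounded potentials}
For $q=\infty$ every $z_j$ lies within $\|V\|_\infty$ of $\spec(-\Delta_g)$. One might therefore expect that $|z_j-\lambda_j^2|\lesssim\|V\|_\infty$. This is false, however the eigenvalues are enumerated.

\begin{theorem}\label{bounded}
i) On every closed manifold, for all $V\in L^\infty(M)$ and all $j$,
\[
|z_j-\lambda_j^2|\leq C(M,g)\|V\|_\infty\log(2+\lambda_j).
\]

\noindent ii) Let $n\geq3$. There are a smooth metric $g$ on $\T^n$, nonzero potentials $V_m\in C^\infty(\T^n)$, eigenvalues $e_m\to\infty$ of $-\Delta_g$, and a constant $c_0>0$ such that
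\[
\dist\big(e_m,\spec(-\Delta_g+V_m)\big)\geq c_0\|V_m\|_\infty\log e_m .
\]
\end{theorem}

In particular, a matching bound is not a formal consequence of an inclusion. We do not know whether the logarithm is needed on surfaces.

\subsection*{Notation}
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $(M,g,q)$, unless stated otherwise, and $A\approx B$ if also $B\lesssim A$. The norm of $L^q(M)$ is $\|\cdot\|_q$, the Hilbert space operator norm is $\|\cdot\|$, and the Schatten norms are $\|\cdot\|_{\Sc^s}$. For $1<s<\infty$ we put $h_s=s^2/(s-1)$. For $E\in\R$ and $\eta>0$ we put
\[
\Sigma(E,\eta):=\{z\in\C:|\re z-E|\leq2\eta,\ |\im z|\geq\eta\}.
\]

\section{Resolvent estimates}

We use two known bounds, both for admissible $q\leq(n+1)/2$. The first is
\begin{equation}\label{DKS}
\|R(z)\|_{L^p\to L^{p'}}\lesssim|z|^{\sigma-\frac12},\qquad|\im\sqrt z|\geq\tfrac13 .
\end{equation}
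It is due to Dos Santos Ferreira, Kenig and Salo \cite{DKS} for $q=n/2$, and to Frank and Schimmer \cite[Theorem 1 and Remark 9]{FSc} otherwise; see also \cite{BDK}. The second is the Schatten form of Sogge's cluster bound, proved by Frank and Sabin \cite[Theorem 2 and Remark 6]{FSa}:
\begin{equation}\label{FS}
\|W\mathbf 1(\sqrt{-\Delta_g}\in[k,k+1))\overline W\|_{\Sc^\beta}\lesssim(1+k)^{2\sigma}\|W\|_{2q}^2,\qquad k=0,1,2,\dots
\end{equation}
(The case $k=0$ is trivial.)

Interpolating \eqref{DKS} at $q=(n+1)/2$ with the bound $\|R(z)\|\leq|z|^{-1/2}|\im\sqrt z|^{-1}$ gives, for every admissible $q$,
\begin{equation}\label{res}
\|R(z)\|_{L^p\to L^{p'}}\lesssim|z|^{\sigma-\frac12}|\im\sqrt z|^{\gamma-1},\qquad|\im\sqrt z|\geq\tfrac13 .
\end{equation}

\begin{proposition}\label{inputs}
Let $q$ be admissible, $W\in L^{2q}(M)$, $1\leq\mu\leq\lambda$ and $\eta=3\lambda\mu$. Then
\begin{align}
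\sup_{z\in\Sigma(\lambda^2,\eta)}\|WR(z)W\|&\lesssim\lambda^{2\sigma-1}\mu^{\gamma-1}\|W\|_{2q}^2,\label{inA}\\
\eta^2\|WR(\lambda^2+\I\eta)\|_{\Sc^{2\beta}}^2&\lesssim\lambda^{2\sigma}\mu^\gamma\|W\|_{2q}^2.\label{inB}
\end{align}
\end{proposition}

\begin{proof}
Let $z\in\Sigma(\lambda^2,\eta)$. If $\eta\leq\lambda^2/4$, then $\re z\geq\lambda^2/2$; otherwise $|\im z|\geq\lambda^2/4$. So $|z|\geq\lambda^2/4$. Also $|\re z|\leq7\lambda^2$, and hence
\[
|\im\sqrt z|=\frac{|\im z|}{2|\re\sqrt z|}\geq\frac{|\im z|}{2\sqrt{7\lambda^2+|\im z|}}\geq\frac{\eta}{2\sqrt{7\lambda^2+\eta}}\geq\frac\mu3 .
\]
Now \eqref{inA} follows from \eqref{res} and H\"older's inequality.

The left side of \eqref{inB} equals $\|Wf(\sqrt{-\Delta_g})\overline W\|_{\Sc^\beta}$, where
\[
f(\tau)=\frac{\eta^2}{(\tau^2-\lambda^2)^2+\eta^2}.
\]
If $q\leq(n+1)/2$, we split into unit clusters and use \eqref{FS}. This gives $\|W\|_{2q}^2$ times a constant multiple of
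\[
\sum_{k\leq2\lambda}\frac{\lambda^{2\sigma}}{(1+|k-\lambda|/\mu)^2}+\sum_{k>2\lambda}\lambda^2\mu^2k^{2\sigma-4}\lesssim\lambda^{2\sigma}\mu .
\]
In particular, the linear map $W\mapsto\eta WR(\lambda^2+\I\eta)$ sends $L^{n+1}$ to $\Sc^{2(n+1)}$ with squared norm $\lesssim\lambda^{\frac{n-1}{n+1}}\mu$. It also sends $L^\infty$ to the bounded operators, with norm at most one. Complex interpolation, with weight $\gamma$ on the first bound, proves \eqref{inB} for $q>(n+1)/2$.
\end{proof}

\section{A local Lidskii inequality}

The next proposition is the main step. Until we know that there are infinitely many eigenvalues, we set $z_j=+\infty$ for any index beyond the end of the list.

\begin{proposition}\label{local}
Let $q$ be admissible, $V\in L^q(M)$, $W=|V|^{1/2}$, $E\in\R$ and $\eta>0$. Assume that
\begin{equation}\label{small}
\|WR(z)W\|\leq\tfrac1{10}\quad\text{for all }z\in\Sigma(E,\eta).
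\end{equation}
Then for every $1<s<\infty$, with an absolute constant $C$,
\begin{equation}\label{localbound}
\Big(\sum_{|\lambda_j^2-E|\leq\eta}\min(|z_j-\lambda_j^2|,\eta)^s\Big)^{1/s}\leq Ch_s\,\eta^2\|WR(E+\I\eta)\|_{\Sc^{2s}}^2 .
\end{equation}
\end{proposition}

A Cayley transform centered at $E$ will turn $-\Delta_g+V$ into a Schatten class perturbation of a unitary operator. We then have to match eigenvalues near the unit circle without shifting their labels cyclically. The following lemma does this.

Its proof uses Macaev's theorem \cite[Chapter III, \S6]{GK}: if $Z$ is an upper triangular matrix with real diagonal, then
\begin{equation}\label{macaev}
\|Z-Z^*\|_{\Sc^s}\leq Ch_s\|Z+Z^*\|_{\Sc^s}
\end{equation}
with an absolute constant $C$. We also use that the $\ell^s$ norm of the diagonal of a matrix is at most its $\Sc^s$ norm.

\begin{lemma}\label{matrix}
Let $T_t$, $0\leq t\leq1$, be a real analytic family of square matrices. Assume that $T_0$ is unitary, that $\|T_t-T_0\|\leq1/2$, and that no $T_t$ has an eigenvalue in $(-\infty,0]$. Write the eigenvalues of $T_0$ as $\e^{\I\alpha_j}$ and those of $T_1$ as $\e^{\I\theta_j-\tau_j}$, with $\alpha_j,\theta_j\in(-\pi,\pi)$ and $\tau_j\in\R$. Then, after a permutation of the latter,
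\[
\|\theta-\alpha\|_{\ell^s}+\|\tau\|_{\ell^s}\leq Ch_s\kappa,\qquad\kappa:=\int_0^1\|\dot T_t\|_{\Sc^s}\,\rd t,
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
1. The polar decomposition $T_t=U_tP_t$ is real analytic, and $1/2\leq P_t\leq3/2$. The skew-Hermitian matrix $X=U^*\dot U$ satisfies $XP+PX=U^*\dot T-\dot T^*U$. Hence
\[
X=\int_0^\infty\e^{-rP}(U^*\dot T-\dot T^*U)\e^{-rP}\,\rd r,\qquad\|\dot U\|_{\Sc^s}\leq2\|\dot T\|_{\Sc^s}.
\]
The Hermitian matrix $B=\log P_1$ satisfies $\|B\|_{\Sc^s}\leq\|T_1^*T_1-1\|_{\Sc^s}\leq3\kappa$.

2. Choose an orthonormal basis in which $T_1$ is upper triangular. Then $T_1=DS$, where $D=\operatorname{diag}(\e^{\I\theta_j})$ and $S$ is upper triangular with diagonal entries $\e^{-\tau_j}$.

Let $\e^{tB}=Q_tS_t$ be the QR factorization, with $Q_t$ unitary and $S_t$ upper triangular with positive diagonal. (This factorization is familiar from the Toda flow.) It is real analytic, $Q_0=S_0=1$, and $\det Q_t=1$. Since $P_1=U_1^*DS$, uniqueness gives $Q_1=U_1^*D$ and $S_1=S$. Differentiating, we find
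\[
Q_t^*BQ_t=Q_t^*\dot Q_t+Z_t,\qquad Z_t:=\dot S_tS_t^{-1}.
\]
Here $Z_t$ is upper triangular with real diagonal, $Z_t+Z_t^*=2Q_t^*BQ_t$ and $Z_t-Z_t^*=-2Q_t^*\dot Q_t$. So \eqref{macaev} gives $\|\dot Q_t\|_{\Sc^s}\leq Ch_s\kappa$. The diagonal entries give $-\tau_j=\int_0^1(Q_t^*BQ_t)_{jj}\,\rd t$, whence $\|\tau\|_{\ell^s}\leq3\kappa$.

3. Following first $U_t$ and then $U_1Q_t$, we obtain a path of unitary matrices from $T_0$ to $D$ of $\Sc^s$-length at most $Ch_s\kappa$. On each of its two pieces, Rellich's theorem \cite[Chapter II]{Kato} provides analytic eigenvalues and orthonormal eigenvectors. For such a path $\mathcal U$, the derivatives of the eigenangles are the diagonal entries of $-\I\,\mathcal U^*\dot{\mathcal U}$ in the eigenbasis. Continuing the angles $\alpha_j$ along the path, we arrive, after relabeling, at
\[
\tilde\theta_j=\theta_j+2\pi m_j,\qquad m_j\in\Z,\qquad\|\tilde\theta-\alpha\|_{\ell^s}\leq Ch_s\kappa .
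\]

We claim that $\sum m_j=0$. On the first piece, the sum of the continued angles is a continuous argument of $\det U_t$, and so of $\det T_t$. The sum of the principal arguments of the eigenvalues of $T_t$ is another one, because these eigenvalues avoid $(-\infty,0]$. The two sums agree at $t=0$, so both equal $\sum\theta_j$ at $t=1$. On the second piece the determinant is constant. This proves the claim.

4. If some $m_j\neq0$, choose $a,b$ with $m_a>0>m_b$, so that $\tilde\theta_a>\pi$ and $\tilde\theta_b<-\pi$. Replace $(\tilde\theta_a,\tilde\theta_b)$ by $(\tilde\theta_b+2\pi,\tilde\theta_a-2\pi)$. The new differences
\[
\tilde\theta_b+2\pi-\alpha_a,\qquad\tilde\theta_a-2\pi-\alpha_b
\]
have the same sum as the old ones, and neither exceeds $\tilde\theta_a-\alpha_a$. By convexity, $\|\tilde\theta-\alpha\|_{\ell^s}$ does not increase. The operation exchanges two labels, keeps $\sum m_j=0$, and lowers $\sum|m_j|$ by two. After finitely many steps all $m_j$ vanish.
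\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $\kappa=\eta\|WR(E+\I\eta)\|_{\Sc^{2s}}^2$, which we may assume finite, and write $V=WJW$ with $|J|\leq1$.

\textbf{Step 1:} We reduce to matrices. Let $G=(-\Delta_g+a)^{-1/2}$. Split $W$ into a bounded part and a part that is small in $L^{2q}$. By Sobolev embedding, $WG$ is then seen to be compact, with $\|WG\|\leq1/2$ for large $a$. Fix such an $a$.

Let $\Pi_N$ be the projection onto the first $N$ eigenfunctions of $-\Delta_g$. For large $N$, uniformly in $z\in\Sigma(E,\eta)$,
\[
\|W(1-\Pi_N)R(z)W\|\leq2\|WG(1-\Pi_N)\|^2,
\]
and the right side tends to zero. So we may assume that $\|W\Pi_NR(z)W\|\leq1/8$ on $\Sigma(E,\eta)$.

On $\Ran\Pi_N$ let $A=\eta^{-1}(-\Delta_g-E)$, with eigenvalues $x_j=(\lambda_j^2-E)/\eta$. Let $Y=\eta^{-1/2}W:\Ran\Pi_N\to L^2(M)$ and $A_t=A+tY^*JY$. Then $\|Y(A-\zeta)^{-1}Y^*\|\leq1/8$ for $\zeta\in\Sigma(0,1)$. By the Birman--Schwinger principle,
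\begin{equation}\label{avoid}
\spec(A_t)\cap\Sigma(0,1)=\emptyset,\qquad0\leq t\leq1 .
\end{equation}

\textbf{Step 2:} We apply Lemma \ref{matrix} to
\[
T_t=(1+\I A_t)(1-\I A_t)^{-1}=2\I(A_t+\I)^{-1}-1 .
\]
The matrix $T_0$ is unitary, and by \eqref{avoid} no $T_t$ has an eigenvalue in $(-\infty,0]$. With $K=Y(A+\I)^{-1}Y^*$, the resolvent identity gives
\[
\dot T_t=-2\I(A+\I)^{-1}Y^*(1+tJK)^{-1}J(1+tKJ)^{-1}Y(A+\I)^{-1}.
\]
We have $\|Y(A\pm\I)^{-1}\|^2=\|\im K\|\leq1/8$ and $\|Y(A\pm\I)^{-1}\|_{\Sc^{2s}}^2\leq\kappa$. Therefore $\|\dot T_t\|\leq3/8$ and $\|\dot T_t\|_{\Sc^s}\leq3\kappa$. By the lemma, $x_j=\tan(\alpha_j/2)$ and the eigenvalues of $A_1$ are
\[
\zeta_j=\tan\frac{\theta_j+\I\tau_j}2,\qquad\text{where }\ \|\theta-\alpha\|_{\ell^s}+\|\tau\|_{\ell^s}\leq Ch_s\kappa .
\]

\textbf{Step 3:} We pass from angles to real parts. Let $\phi(x)=\max(-2,\min(x,2))$ and $y_j=\tan(\theta_j/2)$. We claim that
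\begin{equation}\label{angles}
|\phi(\re\zeta_j)-\phi(y_j)|+\mathbf 1(|\re\zeta_j|<2)\,|\im\zeta_j|\leq C|\tau_j| .
\end{equation}
The number $\re\zeta_j=\sin\theta_j/(\cos\theta_j+\cosh\tau_j)$ lies between $0$ and $y_j$. So the left side vanishes if $|\re\zeta_j|\geq2$. Otherwise \eqref{avoid} gives $|\im\zeta_j|<1$, and the left side is at most $5$. We may thus assume that $|\zeta_j|\leq3$ and $|\tau_j|\leq1/3$. With $b=\tanh(\tau_j/2)$, the addition formula for the tangent gives
\[
|\zeta_j-y_j|=\frac{|b|\,|1+\zeta_j^2|}{|1+\I b\zeta_j|}\leq10|\tau_j|,
\]
and \eqref{angles} follows.

The function $\theta\mapsto\phi(\tan(\theta/2))$ is Lipschitz on $(-\pi,\pi)$. Hence
\begin{equation}\label{twosums}
\sum_j|\phi(\re\zeta_j)-\phi(x_j)|^s+\sum_{|\re\zeta_j|<2}|\im\zeta_j|^s\leq(Ch_s\kappa)^s .
\end{equation}
The $\ell^s$ distance between two real sequences is smallest when both are in increasing order. The second sum does not depend on the order. So \eqref{twosums} remains true when the $\zeta_j$ are ordered by real part.

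\textbf{Step 4:} We let $N\to\infty$. Put $H=-\Delta_g+V$, $H_N=E+\eta A_1$ and $G_N=G\Pi_N$. By compactness of $G$ and $WG$,
\[
(H_N+a)^{-1}\Pi_N=G_N(1+G_NVG_N)^{-1}G_N\longrightarrow G(1+GVG)^{-1}G=(H+a)^{-1}
\]
in norm. Thus the eigenvalues of $H_N$ converge locally to those of $H$, with algebraic multiplicities \cite[Chapter IV, \S3]{Kato}. Since $\|GVG\|\leq1/4$, they all lie in the sector $|\arg(z+a)|\leq\pi/4$. Consequently the $j$-th smallest real part converges to $\re z_j\in(-\infty,+\infty]$. By Fatou's lemma, \eqref{twosums} holds with $\zeta_j=(z_j-E)/\eta$.

Finally, let $|x_j|\leq1$. If $|\re\zeta_j|\geq2$, then $|\phi(\re\zeta_j)-\phi(x_j)|\geq1$. Otherwise $|\zeta_j-x_j|\leq|\phi(\re\zeta_j)-\phi(x_j)|+|\im\zeta_j|$. So \eqref{twosums} implies \eqref{localbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) is the case $\mu=1$ of ii). For ii), take $E=\lambda^2$ and $\eta=3\lambda\mu$. Then $|\lambda_j-\lambda|\leq\mu$ implies $|\lambda_j^2-E|\leq\eta$. If $c$ is small, \eqref{inA} gives \eqref{small}. By \eqref{inB}, the right side of \eqref{localbound} with $s=\beta$ is at most
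\[
C\|V\|_q\lambda^{2\sigma}\mu^\gamma\leq Cc\lambda\mu<\eta ,
\]
again for small $c$. So every minimum in \eqref{localbound} equals $|z_j-\lambda_j^2|$, and \eqref{wide} follows.

For iii), take $\mu=1$ and $\eta=3\lambda$. Given $\eps>0$, choose $L$ so large that $W_1=W\mathbf 1(W>L)$ satisfies $\|W_1\|_{2q}^2\leq\eps$, and let $W_2=W-W_1$. For $z\in\Sigma(\lambda^2,\eta)$, \eqref{inA} gives
\[
\|WR(z)\|^2=|\im z|^{-1}\|\im(WR(z)W)\|\lesssim\|V\|_q/\lambda .
\]
Writing $WRW=W_1RW_1+W_1RW_2+W_2RW$, we obtain
\[
\|WR(z)W\|\lesssim\eps+L(\|V\|_q/\lambda)^{1/2}.
\]
So \eqref{small} holds for large $\lambda$.

Now let $R=R(\lambda^2+\I\eta)$. Since $\|\eta R\|\leq1$, the bound \eqref{inB} for the constant weight gives $\|\eta R\|_{\Sc^{4\beta}}^2\leq\|\eta R\|_{\Sc^{2\beta}}\lesssim\lambda^\sigma$. Together with \eqref{inB} for $W_1$, this yields
\[
\eta^2\|WR\|_{\Sc^{4\beta}}^2\lesssim\eps\lambda^{2\sigma}+L^2\lambda^\sigma .
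\]
As $\eps$ is arbitrary, the right side of \eqref{localbound} with $s=2\beta$ is $o(\lambda^{2\sigma})$, and in particular $o(\eta)$. Hence all $z_j$ are finite and $z_j-\lambda_j^2=o(\lambda_j^{2\sigma})$. For large $\lambda$ we may therefore drop the minimum in \eqref{localbound}, and the choice $s=\beta$ gives \eqref{unit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
In the three cases, apply \eqref{wide} with $(\lambda,\mu)$ equal to
\[
(\ell,1),\qquad\big(\ell,(\rho\ell^{2\sigma-1}/c)^{1/(1-\gamma)}\big),\qquad(\Lambda_0,\Lambda_0),
\]
respectively. In the second case, the conditions $1<\mu\leq\lambda$ are equivalent to $\Lambda_0\leq\ell<\Lambda_1$. In the second and third cases the hypothesis of Theorem \ref{main} ii) holds with equality, so the bound is $O(\lambda\mu)$. This is the stated radius.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
It suffices to count the indices $j$ for which $\lambda^2$ lies between $\re z_j$ and $\lambda_j^2$, and $|z_j-\lambda_j^2|\geq t$. Since $z_j-\lambda_j^2=o(\lambda_j)$, these indices satisfy $|\lambda_j-\lambda|\leq1$ once $\lambda$ is large. By Theorem \ref{main} iii) and Chebyshev's inequality, there are at most $\mathcal E$ of them.
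\end{proof}

\section{Optimality of eigenvalue bounds}

B\"ogli and Cuenin \cite{BC} constructed complex potentials with prescribed eigenvalues from lower bounds on weighted resolvents. We use the same idea. Takagi's antilinear eigenvalue problem for complex symmetric operators (see \cite{GP}) lets us do so without loss.

\begin{lemma}\label{converse}
Let $0\leq W\in L^{2q}(M)$, $z\notin\spec(-\Delta_g)$ and $\kappa=\|WR(z)W\|>0$. Then $z$ is an eigenvalue of $-\Delta_g+V$ for some $V$ with $|V|\leq W^2/\kappa$.
\end{lemma}

\begin{proof}
The operator $K=WR(z)W$ is compact. Since $\Delta_g$ commutes with complex conjugation, the antilinear map $Sf=\overline{Kf}$ satisfies $S^2=K^*K$. Choose $h\neq0$ with $S^2h=\kappa^2h$. Put $f=Sh+\kappa h$ if this is nonzero, and $f=\I h$ otherwise. In both cases $Sf=\kappa f$, that is, $Kf=\kappa\overline f$.

Let $u=R(z)Wf\in H^1(M)$, and let $V=-\kappa^{-1}W^2f/\overline f$, with $V=0$ where $f=0$. Then $Wu=\kappa\overline f\neq0$ and $Vu=-Wf=(\Delta_g+z)u$.
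\end{proof}

\begin{proof}[Proof of Theorem \ref{region}]
If $u$ is an eigenfunction with eigenvalue $z$, then $u=-R(z)Vu$ in $L^{p'}$. H\"older's inequality gives the lower bound in \eqref{exact}.

Every unit vector in $L^p$ is the product of a nonnegative unit vector in $L^{2q}$ and a unit vector in $L^2$. So $\|R(z)\|_{L^p\to L^{p'}}$ is the supremum of $\|W_1R(z)W_2\|$ over $W_i\geq0$ with $\|W_i\|_{2q}=1$. For $W=\max(W_1,W_2)$ we have $\|W^2\|_q\leq2^{1/q}$ and $\|WR(z)W\|\geq\|W_1R(z)W_2\|$. Lemma \ref{converse} now gives the upper bound in \eqref{exact}.

It remains to reverse \eqref{res} when $|\im\sqrt z|\geq1$, which we do with a Knapp example. Let $\lambda=|z|^{1/2}$ and $|\im\sqrt z|\leq\mu\leq\lambda$. Then $|z-\lambda^2|=2\lambda|\im\sqrt z|\leq2\lambda\mu$. Choose local coordinates in which $g=\rd x_1^2+h(x,\rd x')$. Fix a nonzero smooth $\chi$ supported in a small ball around the origin, and put
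\[
u(x)=\e^{\I\lambda x_1}\chi(\mu x_1,\sqrt{\lambda\mu}\,x'),\qquad v=\mu^{-1}(\lambda\mu)^{-\frac{n-1}2}.
\]
Then $\|u\|_{p'}\approx v^{1/p'}$, while $(\Delta_g+z)u$ is $O(\lambda\mu)$ and is supported in a set of measure $O(v)$. Thus
\[
\|R(z)\|_{L^p\to L^{p'}}\gtrsim(\lambda\mu)^{-1}v^{-1/q}=\lambda^{\frac{n-1}{2q}-1}\mu^{\frac{n+1}{2q}-1}.
\]
Take $\mu=\lambda$ if $q\leq(n+1)/2$, and $\mu=|\im\sqrt z|$ otherwise.
\end{proof}

\section{Bounded potentials}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{bounded} i)]
Let $\rho=\|V\|_\infty$ and $\eta\geq\max(1,10\rho)$. Then \eqref{small} holds with $E=0$. By Weyl's law, $\sum_i(1+\lambda_i^4/\eta^2)^{-s}\lesssim\eta^{n/2}$, uniformly in $s\geq n$. So Proposition \ref{local} gives
\begin{equation}\label{infty}
\Big(\sum_{\lambda_i^2\leq\eta}\min(|z_i-\lambda_i^2|,\eta)^s\Big)^{1/s}\lesssim s\rho\,\eta^{\frac n{2s}},\qquad s\geq n .
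\end{equation}
Fix $j$, let $L=2+\lambda_j^2$, and let $K$ be a large constant.

If $\rho\leq L$, take $\eta=KL^2$ and $s=n\log\eta$. The bound in \eqref{infty} is then $O(\rho\log\eta)$, which is less than $\eta$ for large $K$. This gives the claim.

If $\rho>L$, take $\eta=K\rho$ and $s=n$. Suppose that $\re z_j>2\eta$. There are $\gtrsim\eta^{n/2}$ indices $i$ with $\eta/2<\lambda_i^2\leq\eta$. Each of them exceeds $j$ and so contributes $\eta^n$ to the sum. Then \eqref{infty} gives $\eta\lesssim\rho$, which is false for large $K$. Hence $-\rho\leq\re z_j\leq2K\rho$. Since $|\im z_j|\leq\rho$ and $\lambda_j^2\leq\rho$, we get $|z_j-\lambda_j^2|\lesssim\rho$.
\end{proof}

\subsection{Necessity of the logarithm}
We build a version of Kahan's example \cite{Ka} into a degenerate eigenspace of a harmonic oscillator. We also use the observation, going back to Gasymov and to Guillemin and Uribe \cite{GU}, that a potential with only positive angular frequencies leaves the spectrum unchanged.

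Let $\T=\R/2\pi\Z$, with coordinates $(x,\theta,y)\in\T^2\times\T\times\T^{n-3}$. For $0<U\in C^\infty(\T^2)$ and $b>0$ consider the metric
\[
g(U,b)=\rd x^2+U(x)^{-1}\rd\theta^2+b^{-1}\rd y^2 .
\]
After conjugation by $U^{-1/4}$ and Fourier expansion in $(\theta,y)$, the operator $-\Delta_g$ becomes the direct sum over $(k,l)\in\Z\times\Z^{n-3}$ of
\[
L_{k,l}=-\Delta_x+\mathcal Q(U)+k^2U+b|l|^2\ \text{ on }L^2(\T^2),\qquad\mathcal Q(U):=U^{1/4}\Delta(U^{-1/4}).
\]
Potentials $V=V(x)$ respect this decomposition. We say that $(U,b)$ has property $(P_m)$ if there are a smooth $V\neq0$ and an eigenvalue $e>m$ of $-\Delta_g$ such that
\[
\dist(e,\spec(-\Delta_g+V))>c_0\|V\|_\infty\log e .
\]

\begin{lemma}\label{stage}
There is an absolute constant $c_0>0$ with the following property. Let $m\geq2$, $b_0>0$, and let $0<U_0\in C^\infty(\T^2)$ be constant on some disk. Then every $C^m\times\R$ neighborhood of $(U_0,b_0)$ contains a pair $(U,b)$ with property $(P_m)$ such that $U$ is smooth and constant on some disk.
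\end{lemma}

\begin{proof}[Proof of Theorem \ref{bounded} ii)]
By norm continuity of the resolvents, $(P_m)$ is an open condition on $(U,b)\in C^2\times\R$. Start from $(1,1)$ and apply Lemma \ref{stage} for $m=2,3,\dots$. If the increments decrease fast enough, the pairs converge in $C^\infty\times\R$ to a positive pair that has all the properties $(P_m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stage}]
We may assume that $U_0=u_0$ for $|x|\leq5r$, where $r<1/10$. Fix a smooth $\psi$, supported in $|x|<3r$, with $\psi=1-|x|^2$ for $|x|\leq2r$ and $0\leq\psi<1$ for $x\neq0$. Fix a small $\omega_0>0$. In this proof, constants may depend on all these data and on $m,b_0$, unless we call them absolute. Let $\nu$ be a large integer, and let
\[
N=\lfloor\sqrt\nu\rfloor,\quad\eps=\e^{-\sqrt\nu},\quad\omega\in[\omega_0,2\omega_0],\quad t\in[0,\nu^{-1}],\quad b\in[b_0,b_0+\nu^{-1}].
\]

\textbf{Step 1:} We define two model operators and an energy,
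\begin{align*}
L^{\rm in}&=-\Delta+\nu^2(u_0+t-\omega^2+\omega^2|x|^2)\quad\text{on }L^2(\R^2),\\
L^{\rm out}&=-\Delta+\mathcal Q(U_0+t)+\nu^2(U_0+t)\quad\text{on }L^2(\T^2),\\
E&=\nu^2(u_0+t-\omega^2)+2\nu\omega(N+1).
\end{align*}
Then $E$ is an eigenvalue of $L^{\rm in}$, at distance $2\nu\omega$ from the rest of the spectrum. Let $\Pi$ be its eigenprojection. The angular momenta occurring in $\Ran\Pi$ are $-N,-N+2,\dots,N$.

At $t=0$, as $\omega$ varies, $E$ covers an interval of length $\gtrsim\nu^2$, and this interval contains $O(\nu^2)$ eigenvalues of $L^{\rm out}$. So we can fix $\omega$ such that
\begin{equation}\label{outgap}
\dist(E,\spec L^{\rm out})\gtrsim1 .
\end{equation}
This persists for $t\leq\nu^{-1}$, because $L^{\rm out}-E$ changes by $O(t)$.

With $\varphi$ the polar angle of $x$, put
\[
F(x)=\chi_0(\nu|x|)\chi_1(|x|)\sum_{j=1}^N\frac{\e^{2\I j\varphi}}j,\qquad V=\I\eps\im F .
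\]
Here $0\leq\chi_i\leq1$ are fixed smooth functions, $\chi_0$ vanishes near $0$ and equals $1$ on $[1,\infty)$, and $\chi_1$ equals $1$ on $[0,r/2]$ and vanishes on $[r,\infty)$. Recall the classical estimates, with absolute constants,
\begin{equation}\label{trig}
\sum_{j=1}^N\frac{\sin2j\varphi}j=O(1),\qquad\sum_{j=1}^N\frac{\cos2j\varphi}j=\log\min\Big(N,\frac1{|\sin\varphi|}\Big)+O(1).
\end{equation}
Thus $0<\|V\|_\infty\leq C\eps$ with $C$ absolute, and $\|F\|_\infty\approx\log\nu$. Also $\eps F\to0$ in $C^\infty$.

\textbf{Step 2:} We construct $U$. The functions
\[
\tilde U=U_0+t-\omega^2\psi+\nu^{-2}\eps\re F
\]
are bounded in $C^\infty$ and bounded away from zero. To absorb the term $\mathcal Q$, we solve
\[
-\nu^{-2}\Delta f+\tilde Uf=f^{-3}\quad\text{on }\T^2 .
\]
With $f=\tilde U^{-1/4}+w$, the equation reads
\[
(-\nu^{-2}\Delta+4\tilde U)w=\nu^{-2}\Delta(\tilde U^{-1/4})+O(w^2).
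\]
The operator on the left has a uniformly bounded inverse on $L^2$. By commuting with derivatives, the same is true on the algebra $H^{m+4}$. The contraction principle gives a solution with $w=O(\nu^{-2})$ in $H^{m+4}$. It is smooth by elliptic regularity and is $C^1$ in $t$. From $(-\nu^{-2}\Delta+\tilde U+3f^{-4})\partial_tf=-f$ we get $\partial_tf=O(1)$ in $H^{m+4}$.

The function $\hat U=f^{-4}=\tilde U-\nu^{-2}f^{-1}\Delta f$ satisfies $\mathcal Q(\hat U)+\nu^2\hat U=\nu^2\tilde U$. Put $U=\tilde U+\chi(\hat U-\tilde U)$, where the fixed cutoff $\chi$ equals $1$ for $|x|\leq2r$ and is supported in $|x|<3r$. Then
\begin{equation}\label{Uest}
U=\tilde U+O(\nu^{-2}),\qquad\partial_tU=1+O(\nu^{-2})\qquad\text{in }C^m .
\end{equation}
So $(U,b)$ lies in the given neighborhood if $\omega_0$ is small and $\nu$ is large. Moreover, $U$ is constant for $3r\leq|x|\leq5r$. The operator $L:=L_{\pm\nu,0}$ coincides with $L^{\rm in}+\eps\re F$ for $|x|<2r$, and with $L^{\rm out}$ outside the disk $|x|\leq3r$.

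\textbf{Step 3:} We record an Agmon estimate. Let $u$ be a normalized eigenfunction of $L+V$ or of $L^{\rm in}+\eps\re F$, with eigenvalue $z$ satisfying $|z-E|\leq1$. Then, for some $c_1>0$,
\begin{equation}\label{agmon}
\|u\|_{H^1(r\leq|x|\leq4r)}\lesssim\e^{-c_1\nu}.
\end{equation}
Indeed, write the operator as $-\Delta+\mathcal V$. Then $\re(\mathcal V-z)\gtrsim\nu^2$ on the annulus $r/2\leq|x|\leq5r$, and $\re(\mathcal V-z)\geq-C\nu^2$ everywhere. Take a smooth $\Phi\geq0$ supported in this annulus, with small gradient, and equal to a positive constant for $r\leq|x|\leq4r$. Then \eqref{agmon} follows from the identity
\[
\int|\nabla(\e^{\nu\Phi}u)|^2+\int\big(\re(\mathcal V-z)-\nu^2|\nabla\Phi|^2\big)\e^{2\nu\Phi}|u|^2=0 .
\]
Fix cutoffs $\chi^{\rm in}$ and $\chi^{\rm out}$. The first equals $1$ for $|x|\leq r$ and is supported in $|x|<2r$. The second vanishes for $|x|\leq3r$ and equals $1$ outside $|x|<4r$.

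\textbf{Step 4:} We find the eigenvalue $e$. Let $a$ be the largest eigenvalue of $\Pi(\re F)\Pi$ on $\Ran\Pi$. We claim that $a\geq c_2\log\nu$ for large $\nu$, with $c_2>0$ absolute.

In the variables $X=\sqrt{\nu\omega}\,x$, the product of the $N$-th Hermite function of $X_1$ and the Gaussian ground state in $X_2$ lies in $\Ran\Pi$. Regard its normalized square as a probability density. Then $X_1$ and $X_2$ are independent, $\mathbb EX_1^2=N+\frac12$ and $\mathbb EX_1^4\leq\frac32(N+1)^2$. By the Paley--Zygmund inequality, the probability of the event
\[
X_1^2\geq N/2,\qquad|X_2|\leq1
\]
is bounded below by an absolute constant. The probability that $|x|>r/2$ is $O(N/\nu)$ by Markov's inequality. On the rest of the event both cutoffs in $F$ equal $1$, and \eqref{trig} gives $\re F\geq\frac12\log N-C$. Since $\re F\geq-C$ everywhere, the claim follows.

Let $v\in\Ran\Pi$ be a normalized eigenvector for $a$. Then
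\[
v-\eps(L^{\rm in}-E)^{-1}(1-\Pi)(\re F)v
\]
is a quasimode for the self-adjoint operator $L^{\rm in}+\eps\re F$ at $E+\eps a$, with error $O(\eps^2\log^2\nu)$. So this operator has an eigenvalue $E+\eps a+o(\eps)$. Multiplying its eigenfunction by $\chi^{\rm in}$ and using \eqref{agmon}, we see that $L$, and hence $-\Delta_g$, has an eigenvalue
\begin{equation}\label{evalue}
e=E+\eps a+o(\eps).
\end{equation}

\textbf{Step 5:} We show that $L+V$ has no eigenvalue $z$ with $\eps\leq|z-E|\leq\nu^{-1}$. For such $z$, the resolvent $R=(L^{\rm in}-z)^{-1}$ satisfies $\|R\Pi\|\leq\eps^{-1}$ and $\|R(1-\Pi)\|\leq1$. Both parts preserve angular momentum, whereas $F$ raises it by at least two. If we expand $(\eps FR)^k$ into $2^k$ products, those with more than $N+1$ factors $R\Pi$ therefore vanish. Since $\eps\|F\|_\infty\leq1/4$, this gives
\[
\|(\eps FR)^k\|\leq2^{-k}(4\|F\|_\infty)^{N+1}.
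\]
The Neumann series converges, and
\[
\|(L^{\rm in}+\eps F-z)^{-1}\|\leq2\eps^{-1}(4\|F\|_\infty)^{N+1}=\e^{o(\nu)} .
\]
Suppose that $(L+V)u=zu$ with $\|u\|_2=1$. By \eqref{agmon}, the functions $(L^{\rm in}+\eps F-z)\chi^{\rm in}u$ and $(L^{\rm out}-z)\chi^{\rm out}u$ are $O(\e^{-c_1\nu})$ in $L^2$. By the last display and \eqref{outgap}, both $\chi^{\rm in}u$ and $\chi^{\rm out}u$ are $o(1)$. With \eqref{agmon} this gives $\|u\|_2=o(1)$, a contradiction.

\textbf{Step 6:} All estimates so far are uniform in $t$ and $b$. We now choose these parameters to keep the other Fourier modes away from $E$.

Among the ordered eigenvalues of the operators $L_{k,l}$ with $(k,l)\neq(\pm\nu,0)$, only $O(\nu^n)$ come within distance $1$ of $E$ for some $(t,b)$, and for these $|k|+|l|\lesssim\nu$. If $l\neq0$, then $\partial_b(L_{k,l}-E)=|l|^2\geq1$. If $l=0$, then \eqref{Uest} shows that $\partial_t(L_{k,0}-E)$ is multiplication by $k^2-\nu^2+O(1)$. This function has a fixed sign and modulus at least $1$, because $|k^2-\nu^2|\geq2\nu-1$.

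By the min-max principle, the difference between each of these eigenvalues and $E$ is thus monotone in one of the parameters, with speed at least $1$. It has modulus at most $\nu^{-n-2}$ only on a fraction $O(\nu^{-n-1})$ of the parameter square. Hence we can choose $(t,b)$ so that all these differences exceed $\nu^{-n-2}$ in modulus. Since $L_{k,l}$ is self-adjoint, $\spec(L_{k,l}+V)$ lies within $C\eps$ of $\spec L_{k,l}$.

Together with Step 5, this shows that $-\Delta_g+V$ has no eigenvalue $z$ with $\eps\leq|z-E|\leq\frac12\nu^{-n-2}$. By \eqref{evalue},
\[
\dist(e,\spec(-\Delta_g+V))\geq(a-2)\eps\geq\tfrac12c_2\,\eps\log\nu .
\]
For large $\nu$ we have $m<e\leq\nu^3$. Since $\|V\|_\infty\leq C\eps$ with $C$ absolute, property $(P_m)$ holds with an absolute constant $c_0$.
\end{proof}

\end{document}
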